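\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\diff}{\operatorname{Diff}^1(M)}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\co}{\mathfrak m}

\title{On weak periodic orbits in $C^1$-generic homoclinic classes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Wang proved that a non-hyperbolic homoclinic class of a $C^1$-generic
diffeomorphism contains periodic orbits with a Lyapunov exponent as close to $0$
as one wishes. We give a short and complete proof. The hardest step of the
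original argument, an asymptotic connecting lemma for pseudo-orbits, is replaced
by a bump function and Baire's theorem. The only connecting lemma we use is
Hayashi's.

\medskip\noindent\textbf{R\'esum\'e.}
X.~Wang a montr\'e qu'une classe homocline non hyperbolique d'un
diff\'eomorphisme $C^1$-g\'en\'erique contient des orbites p\'eriodiques
arbitrairement faibles. Nous en donnons une preuve courte, sans lemme de
connexion pour les pseudo-orbites.
\end{abstract}

\section{Introduction}

The work of Liao~\cite{L}, Ma\~n\'e~\cite{M}, Aoki~\cite{A} and
Hayashi~\cite{H1} around the stability conjecture shows that a failure of
hyperbolicity can be detected on periodic orbits. After a $C^1$-small
perturbation, some of them are \emph{weak}, meaning that they have a Lyapunov
exponent close to $0$. These methods produce weak orbits near a non-hyperbolic
homoclinic class. Since the class need not be isolated, they leave the following
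question open.

\begin{question}[{\cite[Problem 1.8]{CSY}}]
For a $C^1$-generic diffeomorphism, can arbitrarily weak periodic orbits be found
inside every non-hyperbolic homoclinic class?
\end{question}

Wang announced a positive answer in~\cite{W1} and gave the details in~\cite{W2}.
He finds, in the class of a periodic orbit $O$, a compact invariant set $K$ on
which contraction is weak. By perturbation he creates an orbit from $O$ to $K$,
and then an orbit from $K$ to $O$. He closes this cycle by a periodic orbit that
divides its time between $O$ and $K$. The obstacle is that, once the first
connection is made, only pseudo-orbits are known to lead back from $K$ to $O$.
Turning them into an orbit asymptotic to $K$ takes a new connecting
lemma~\cite[Proposition~3]{W2}, whose proof reopens the constructions of
Bonatti--Crovisier~\cite{BC} and Crovisier~\cite{C}. This is the step that
\cite{W1} singles out as the hardest.

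We show that it can be left out, for two reasons. First, no orbit from $K$ to
$O$ is needed: it is enough that $W^s(O)$ accumulate at one point of $K$.
Second, this weaker property is a countable intersection of open conditions.
Each of them is dense among the diffeomorphisms that keep the first connection,
as one sees by gluing two nearby diffeomorphisms with a bump function
(Lemma~\ref{l:baire}). As a result we use neither chain recurrence, nor the
connecting lemma for pseudo-orbits, nor its generic consequences.

The rest follows Wang's plan, including his idea that a point with a large stable
manifold keeps $K$ tied to $O$ under perturbation. Other borrowed arguments are
credited where they occur. No result of~\cite{W1,W2} is assumed.

\section{Precise statements}

Let $M$ be a closed Riemannian manifold, and give $\diff$ the $C^1$ distance.
The \emph{index} $\ind O$ of a hyperbolic periodic orbit $O$ is the dimension of
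$W^s(O)$, and $O_g$ denotes its continuation for a nearby diffeomorphism $g$.
Two such orbits are \emph{(homoclinically) related} if the unstable manifold of
each meets the stable manifold of the other transversally. The \emph{homoclinic
class} $H(O)$ is the closure of the union of the orbits related to $O$. It is also
the closure of the transverse intersections of $W^s(O)$ and $W^u(O)$.

A \emph{segment} is a finite piece of orbit. For a function $\ph$ we write
$S_n\ph=\sum_{i=0}^{n-1}\ph\circ f^i$, and $\bar\ph(O)$ for its mean on a periodic
orbit or segment $O$. For an invertible linear map we write
$\co(A)=\|A^{-1}\|^{-1}$. An invariant splitting $E\oplus F$ is \emph{dominated}
if $\|Df^m|_{E_x}\|\le\lambda\,\co(Df^m|_{F_x})$ for some $m\ge1$, some
$\lambda<1$ and all $x$. A compact invariant set is \emph{Lyapunov stable} if each
of its neighborhoods contains all forward iterates of a smaller neighborhood.

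\begin{maintheorem}[Wang]
For $f$ in a residual subset of $\diff$, every homoclinic class $H(O)$ satisfies
the following alternative. Either $H(O)$ is hyperbolic, or there are periodic
orbits related to $O$ whose periods tend to infinity and which have a Lyapunov
exponent tending to $0$.
\end{maintheorem}

We deduce it from a statement about the means of one continuous function, which
plays the role of~\cite[Theorem~B]{W1}.

\begin{theoa}
For $f$ in a residual subset of $\diff$ the following holds. Let $H=H(O)$ have a
continuous invariant splitting $E\oplus F$ into non-zero bundles. Let
$\ph\colon M\to\mathbb R$ be continuous and satisfy, for some Riemannian metric,
\begin{equation}\label{e:sep}
\log\|Df|_{E_x}\|<\ph(x)<\log\co(Df|_{F_x})\qquad(x\in H).
\end{equation}
Suppose that $\bar\ph(O)<0$ and that $\int\ph\,d\mu>0$ for some invariant
probability $\mu$ on $H$. Then $H$ contains periodic orbits $O_n$ of index
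$\dim E$ with $\bar\ph(O_n)\to0$.
\end{theoa}

\paragraph{The residual set.}
We require the following of both $f$ and $f^{-1}$.
\begin{itemize}
\item[(G1)] All periodic orbits are hyperbolic (Kupka--Smale). In particular there
are finitely many of each period.
\item[(G2)] For each periodic orbit $O$, the sets $\overline{W^u(O)}$ and
$\overline{W^s(O)}$ are Lyapunov stable for $f$ and $f^{-1}$ respectively, and
their intersection is $H(O)$. Two homoclinic classes are equal or disjoint.
See~\cite{CMP} and~\cite[Chapter~10]{BDV}.
\item[(G3)] If $O'\subset H(O)$ is periodic and $\ind O'\le\ind O$, then $W^u(O')$
meets $W^s(O)$ transversally. See~\cite{GW,ABCDW}: Hayashi's lemma creates an
intersection, which can be made transverse and is then robust.
\item[(G4)] For each set $\mathcal A$ in the countable list below, if
$f\in\overline{\mathcal A}$ then $\mathcal A$ is dense in a neighborhood of $f$.
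If moreover $\mathcal A$ is open, then $f\in\mathcal A$.
\end{itemize}
Property (G4) is generic for any countable list, because the boundary of an open
or closed set is nowhere dense. To write ours, choose countably many continuations
$g\mapsto O_g$, defined on open sets, that cover all hyperbolic periodic orbits of
all diffeomorphisms. The list consists of the sets of $g$ such that
\begin{itemize}
\item[(a)] some orbit related to $O_g$ has a Lyapunov exponent in $I$;
\item[(b)] some hyperbolic periodic orbit meets $B$ and has its invariant
probability in $\mathcal M$;
\item[(c)] $\overline{W^s(O_g)}$ meets every disc in $\mathcal D$.
\end{itemize}
Here $I$, $B$, $\mathcal M$, $\mathcal D$ run through countable bases of open sets
of, respectively, $\mathbb R$, $M$, the space of probabilities on $M$, and the
space of $C^1$ embeddings of compact discs in $M$. The sets (a) and (b) are open.

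\begin{proof}[Proof of the Main Theorem from Theorem A]
This reduction is standard; compare~\cite{YG}. We may assume that $O$ is a saddle.
Suppose that the second alternative fails for $H=H(O)$.

\emph{Step 1: uniform estimates on periodic orbits.}
By (G1) and (G4a), there are $\chi>0$ and a neighborhood $\cU$ of $f$ such that,
for $g\in\cU$, no orbit related to $O_g$ has an exponent in $(-\chi,\chi)$.
Gourmelon's version of Franks' lemma (\cite{Go}, see
also~\cite[Theorem~3.3]{BCF}) provides $\e>0$ with the following property. Let $O'$
be related to $O$, and let $(A_t)_{0\le t\le1}$ be a path of hyperbolic linear
cocycles over $O'$ that starts at $Df$ and stays $\e$-close to it. Then, for some
$g\in\cU$, the set $O'$ is a periodic orbit related to $O_g$ with derivative $A_1$.

It follows that every cocycle $\e$-close to $Df$ over such an $O'$ is hyperbolic.
Otherwise we could follow the straight path towards it and stop just before
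hyperbolicity is first lost, obtaining an exponent in $(-\chi,\chi)$.

This is the hypothesis of Ma\~n\'e's Lemma~II.3 in~\cite{M}. Its conclusion is
that there are $m\ge1$, $C>0$, $\lambda\in(0,1)$ such that, at each point $q$ of
each orbit related to $O$,
\[
\|Df^m|_{E^s_q}\|\le\lambda\,\co(Df^m|_{E^u_q}),\qquad
\prod_{i=0}^{k-1}\|Df^m|_{E^s_{f^{im}q}}\|\le C\lambda^k,
\]
where $k=\lfloor\tau/m\rfloor$ and $\tau$ is the period of $q$. By the first
inequality, $E^s\oplus E^u$ extends to a dominated splitting $E\oplus F$ on $H$. Put
\[
\xi_E=\tfrac1m\log\|Df^m|_E\|,\qquad \xi_F=\tfrac1m\log\co(Df^m|_F).
\]
Averaging the logarithm of the second inequality over $q\in O'$ gives
$\bar\xi_E(O')\le(\log\lambda)/2m$ for all but finitely many $O'$. Replacing $m$ by
a large multiple increases none of these means and makes the remaining ones
negative. Hence we may assume that
\begin{equation}\label{e:gap}
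\sup\{\bar\xi_E(O'):O'\text{ related to }O\}<0 .
\end{equation}

\emph{Step 2: choice of $\ph$ and of the metric.}
Cut $Df^n$ into blocks of length $m$ in each of the $m$ possible ways, and average.
This gives a constant $C'$ with
\[
\log\|Df^n|_E\|\le S_n\xi_E+C',\qquad \log\co(Df^n|_F)\ge S_n\xi_F-C'.
\]
Take $\beta>0$ with $\xi_F-\xi_E\ge4\beta$, and let $\ph$ be a continuous extension
of $\xi_E+2\beta$ to $M$. The series
\[
\sum_{n\ge0}e^{-2S_n(\ph-\beta)(x)}|Df^nv|^2\quad(v\in E_x),\qquad
\sum_{n\ge0}e^{2S_n(\ph+\beta)(f^{-n}x)}|Df^{-n}v|^2\quad(v\in F_x)
\]
converge uniformly. They define a continuous metric on $T_HM$ in which
$\|Df|_E\|\le e^{\ph-\beta}$ and $\co(Df|_F)\ge e^{\ph+\beta}$. Extending and
smoothing it gives~\eqref{e:sep}.

\emph{Step 3: conclusion.}
For small $\beta$, \eqref{e:gap} and (G3) give $\bar\ph\le-\beta$ on every periodic
orbit of index $\dim E$ in $H$. By Theorem~A, every invariant probability on $H$
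satisfies $\int\ph\,d\mu\le0$, and so $\int\log\|Df|_E\|\,d\mu<0$. Therefore $E$ is
uniformly contracted. The same argument for $f^{-1}$ shows that $F$ is uniformly
expanded.
\end{proof}

\begin{remark}
The one-sided statement~\cite[Theorem~A]{W1} follows too. Let $E\oplus F$ be
dominated on $H(O)$, with $\dim E\le\ind O$ and $E$ not contracted. Step~2, with $m$
large and $\beta$ small, and Theorem~A give an orbit $O'\subset H(O)$ of index
$\dim E$. Suppose the exponents along $E$ of the orbits related to $O'$ avoided an
interval $(-\chi,0)$. Then Step~1, applied to the cocycles $Df|_E$, would
give~\eqref{e:gap} for these orbits, and $E$ would be contracted by Steps 2 and 3.
\end{remark}

The remaining sections prove Theorem~A. We fix $f$, $O$, $H$ and $\ph$ as in its
statement.

\section{Existence of a weak set with a large unstable disc}

The splitting extends to the maximal invariant set $\Lambda$ of a small compact
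neighborhood of $H$ \cite[Appendix~B]{BDV}. Choose this neighborhood and $c>0$ so
that both inequalities~\eqref{e:sep} hold on $\Lambda$ with a margin of $2c$. Then
$S_n\ph\le cn$ implies contraction of $E$ at rate $e^{-c}$, and $S_n\ph\ge-cn$
implies expansion of $F$ at rate $e^c$, in the sense of products of one-step norms.
Two classical results thus take the following form.

\medskip\noindent\textbf{Invariant manifolds of uniform size}
(\cite[Theorem~5.5]{HPS}, \cite[Section~8]{ABC}).
\emph{There is $\delta>0$ with the following property. Let $x,y\in\Lambda$ satisfy
$d(x,y)<\delta$, and $S_n\ph(x)\le cn$ and $S_n\ph(f^{-n}y)\ge-cn$ for all $n\ge0$.
Then there are compact $C^1$ discs $\Delta^s\ni x$ and $\Delta^u\ni y$, of
dimensions $\dim E$ and $\dim F$, whose interiors meet transversally, such that the
diameters of $f^n\Delta^s$ and $f^{-n}\Delta^u$ tend to $0$.}

\medskip\noindent\textbf{Liao--Gan shadowing} (\cite{Ga}).
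\emph{For each $\eta>0$ there is $\delta>0$ with the following property. Let
$x\in\Lambda$ and $n\ge1$ satisfy $d(x,f^nx)<\delta$, and $S_k\ph(x)\le ck$ and
$S_k\ph(f^{n-k}x)\ge-ck$ for $0\le k\le n$. Then some point $q=f^nq$ satisfies
$d(f^kq,f^kx)<\eta$ for $0\le k\le n$.}

\medskip
We first note that it is enough to find periodic orbits of nearby diffeomorphisms.

\begin{lemma}\label{l:inside}
The conclusion of Theorem~A follows from this property:
\begin{itemize}
\item[$(*)$] there are $g_n\to f$ and periodic orbits $O_n$ of $g_n$ that accumulate
at a point of $H$ and satisfy $\bar\ph(O_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the $O_n$ are hyperbolic and that their measures converge. By
(G4b) we may then take $g_n=f$. By the Lyapunov stability in (G2), the $O_n$ lie in
arbitrarily small neighborhoods of $H$, hence eventually in $\Lambda$.

Choose $q_n\in O_n$ where the partial sums of $\ph-\bar\ph(O_n)$ along $O_n$ reach
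their maximum. Then
\[
S_k\ph(q_n)\le k\,\bar\ph(O_n)\le S_k\ph(f^{-k}q_n)\qquad(k\ge0).
\]
So for large $n$ the orbit $O_n$ has index $\dim E$, and $q_n$ has invariant
manifolds of uniform size. Along a subsequence $q_n$ converges to a point of $H$ and
the $O_n$ are pairwise related. Their common class meets $H$, so it equals $H$.
\end{proof}

\emph{From now on we assume that $(*)$ fails}, and we look for a contradiction. Put
$\|\ph\|=\max|\ph|$ and
\[
P=\{x\in H: S_n\ph(x)\le0\text{ for all }n\ge0\}.
\]
The next lemma is Liao's selecting argument~\cite{L,We}, written for the
function $\ph$.

\begin{lemma}\label{l:liao}
Some non-empty compact invariant set $K_0\subset H$ is disjoint from $P$.
\end{lemma}

\begin{proof}
Suppose not, and fix $\e\in(0,c)$. Every $\omega$-limit set in $H$ meets $P$. By
compactness, for each $n$ there is $L(n)$ such that every orbit in $H$ enters the
open set $\{S_k\ph<\e\text{ for }0\le k\le n\}$ within $L(n)$ steps.

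By Birkhoff's theorem for $\mu$, there is $x\in H$ with $s_i:=S_i\ph(x)\to+\infty$.
Call $t$ a \emph{record} if $s_i\le s_t$ for $0\le i\le t$. Call it an
\emph{$n$-record} if also $s_i\le s_t+\e$ for $t\le i\le t+n$. For each record $t$
there is an $n$-record in $[t,t+L(n)]$. Indeed, take a time $u$ in this interval at
which the orbit is in the open set above, and maximize $s_i$ over $[t,u]$.

Given $J$, put $n_J=1$ and choose $n_{J-1},\dots,n_0$ in turn so that
\[
\e n_j\ge\e+(L(n_{j+1})+1)\|\ph\| .
\]
Let $t_0$ be an $n_0$-record. Given an $n_j$-record $t_j$, let $r$ be the first later
time with $s_r>s_{t_j}+\e$. Then $r$ is a record and $r>t_j+n_j$. Let $t_{j+1}$ be an
$n_{j+1}$-record in $[r,r+L(n_{j+1})]$. The difference $s_i-s_{t_j}$ is at most $\e$
for $t_j<i<r$, and at most $\e n_j$ for $r\le i\le t_{j+1}$. In both cases it is at
most $\e(i-t_j)$. Hence, for all $j<j'$,
\[
s_i-s_{t_j}\le\e(i-t_j)\quad\text{and}\quad s_{t_{j'}}-s_i\ge0
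\qquad(t_j\le i\le t_{j'}).
\]
If $J$ is large, two of the points $f^{t_j}x$ are as close as we like. The segment
between them has mean in $[0,\e]$ and is shadowed by a periodic orbit. Since $\e$ is
arbitrary, $(*)$ holds, a contradiction.
\end{proof}

We now follow orbits as they leave $K_0$, and stop them at the maximum that precedes
the first large drop of their sums.

\begin{lemma}\label{l:X}
There are a point $y\in H$ and a compact set $X\ni y$ such that, with $K=\alpha(y)$:
\begin{enumerate}
\item[(i)] $f^{-1}X\subset X$ and $\bigcap_{n\ge0}f^{-n}X=K$;
\item[(ii)] the sums $S_n\ph$, $n\ge0$, are uniformly bounded below on $K$;
\item[(iii)] $\overline{W^s(O_g)}$ meets $X$ for a dense set of $g$ in a neighborhood
of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there are $\ell$ and $\kappa>0$ such that each point of $K_0$ has
$S_n\ph\ge\kappa$ for some $n\le\ell$. So on $K_0$ the sums $S_n\ph$ are at least
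$-\ell\|\ph\|$ and tend to $+\infty$.

Fix $R>\ell\|\ph\|$, and take $x_j\in H\cap W^s(O)$ converging to a point of $K_0$.
As $\bar\ph(O)<0$, there is a first time $n_j$ at which $S_n\ph(x_j)$ is more than
$R$ below its previous maximum. Let $m_j<n_j$ be a time at which that maximum is
attained. The two properties of the sums on $K_0$ give first $n_j\to\infty$ and then
$m_j\to\infty$. Also $n_j-m_j>R/\|\ph\|$. Hence a limit point $y_R\in H$ of
$f^{m_j}x_j$ satisfies:
\begin{itemize}
\item $S_n\ph(f^{-n}y_R)\ge0$ for all $n\ge0$;
\item $S_n\ph(f^{-k}y_R)\ge-R$ for all $0\le n\le k$;
\item $S_n\ph(y_R)\le0$ for $0\le n\le R/\|\ph\|$.
\end{itemize}
As $R\to\infty$, the points $y_R$ accumulate at some $x\in P$. Fix $y=y_R$ so close to
$x$ that there are discs $\Delta^s\ni x$ and $\Delta^u\ni y$ meeting transversally,
and put
\[
X=K\cup\bigcup_{n\ge0}f^{-n}\Delta^u .
\]
The diameter of $f^{-n}\Delta^u$ tends to $0$, so $X$ is compact and (i) holds. The
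second property of $y_R$ gives (ii).

The forward iterates of $\Delta^s$ approach $H$, and $\overline{W^s(O)}$ is Lyapunov
stable for $f^{-1}$. Therefore $\Delta^s\subset\overline{W^s(O)}$. By transversality,
$\overline{W^s(O)}$ meets every disc $C^1$-close to $\Delta^u$. Now (G4c)
gives (iii).
\end{proof}

By (i), every periodic point of $X$ lies in $K$. By (ii) it follows that
$X\cap O=\emptyset$.

\section{The perturbation to send an orbit of $W^u(O)$ to the weak set}

We use Hayashi's lemma~\cite{H2,WX} in the local form given
in~\cite[Theorem~5]{C}.

\medskip\noindent\textbf{Connecting lemma.}
\emph{For $h\in\diff$ and $\eta>0$ there is $N\ge1$ such that any point $z$ that is
not periodic of period at most $N$ has arbitrarily small open neighborhoods
$B\subset\hat B$ with the following property. Let $T$ be the closure of
$\bigcup_{i=0}^Nh^i\hat B$, let $g\in\diff$ equal $h$ on $T$, and let $a,b\notin T$.
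Suppose that $\sigma$ is a $g$-segment from $a$ to $B$, and $\gamma$ a $g$-segment
from $B$ to $b$. Then some $g'$, $\eta$-close to $g$ and equal to $g$ outside $T$,
has a segment from $a$ to $b$ contained in $\sigma\cup T\cup\gamma$.}

\medskip
We call $T$ an \emph{$\eta$-tube} at $z$, with \emph{core} $B$ and \emph{length} $N$.
It can be taken inside any neighborhood of $\{z,\dots,h^Nz\}$.

We also use a consequence of the Hartman--Grobman theorem. Let $O'$ be a saddle
orbit of $h$, and let $b\in W^s(O')$ and $a\in W^u(O')$. For $k\to\infty$ in a
suitable arithmetic progression, there are $h$-segments with $k$ steps whose first
half follows the forward orbit of $b$ and whose second half follows the backward orbit
of $a$, with uniform error tending to $0$. We call them \emph{passages} from $b$ to
$a$. Their endpoints tend to $b$ and $a$, and their means tend to $\bar\ph(O')$.

These tools dispose of periodic orbits in $K$, as in~\cite{ABCDW}.

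\begin{lemma}\label{l:aper}
The set $X$ contains no periodic point.
\end{lemma}

\begin{proof}
Otherwise $K$ contains a periodic orbit $O'$, and $\bar\ph(O')\ge0>\bar\ph(O)$.
By~\eqref{e:sep}, $\ind O'\le\dim E\le\ind O$. So $W^u(O')$ meets $W^s(O)$
transversally, by (G3). By (G2), $H\subset\overline{W^u(O)}\cap\overline{W^s(O')}$. A
tube at a non-periodic point of $H$ gives $h$ arbitrarily close to $f$, equal to $f$
near $O\cup O'$, with a point $a\in W^u(O)\cap W^s(O')$. A point
$b\in W^u(O')\cap W^s(O)$ persists.

Take long passages from $a$ to $b$ near $O'$ and from $b$ to $a$ near $O$. Fixed small
balls around $a$ and $b$ meet them only at their endpoints. An arbitrarily small
perturbation in these balls therefore joins them into a periodic orbit. A suitable
ratio of the two lengths makes its mean arbitrarily close to $0$. This gives $(*)$, a
contradiction.
\end{proof}

Fix an open neighborhood $U$ of $O$ with $\overline U\cap X=\emptyset$, and an open
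neighborhood $\cU$ of $f$ in which Lemma~\ref{l:X}(iii) holds. Take them so small
that, for $g\in\cU$, we have $O_g\subset U$ and $\bar\ph(O_g)<0$, and every point whose
backward orbit stays in $U$ lies in $W^u(O_g)$. Everything below remains valid if $\cU$
is made smaller.

The next lemma and its nested tubes come from~\cite[Proposition~10]{C}
and~\cite[Proposition~2]{W2}. Lemma~\ref{l:aper} makes the proof short.

\begin{lemma}\label{l:in}
There are $g\in\cU$, equal to $f$ on $X$, and a point $a$ such that $g^{-n}a\in U$ for
all $n\ge0$ and $\omega(a,g)\subset K$.
\end{lemma}

\begin{proof}
Take $x_n\in W^u(O)$ converging to a point of $K$, and fix a small $\eta>0$. We choose
open sets $V_1\supset V_2\supset\cdots\supset X$ with $V_1\cap U=\emptyset$ and
$\bigcap\overline{V_k}=X$, and $2^{-k}\eta$-tubes $T_k\subset V_k\setminus V_{k+1}$
for $f$.

Given $V_k$, take an open set $W_k\supset X$ with
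$\overline{W_k}\cup f^{-1}\overline{W_k}\subset V_k$. By Lemma~\ref{l:aper}, we can
make it so small that all periodic points in $\overline{W_k}$ have period greater than
the length of a $2^{-k}\eta$-tube. Consider the first backward iterate of $x_n$ outside
$W_k$. After passing to a further subsequence, these points converge to some
$z_k\notin W_k$. The exit times tend to infinity, so $f^iz_k\in\overline{W_k}$ for all
$i\ge1$. Since $f^{-1}X\subset X$, the forward orbit of $z_k$ lies in
$V_k\setminus X$. Choose a tube $T_k\subset V_k\setminus X$ at $z_k$, with core $B_k$.
Then choose $V_{k+1}\subset W_k$ disjoint from $T_k$ and within distance $1/k$ of $X$.

For suitable large $n$, the orbit of $x_n$ contains a segment $\gamma_k\subset V_k$
from $B_k$ to $B_{k+1}$. There is also an $f$-segment $\sigma_1$ from a point $a$ to
$B_1$, where $f^{-n}a\in U$ for all $n\ge0$. Put $g_1=f$. Suppose that $g_k$ equals
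$f$ outside $T_1\cup\dots\cup T_{k-1}$ and has a segment $\sigma_k$ from $a$ to $B_k$.
As $g_k=f$ on $V_k$, we can connect $\sigma_k$ to $\gamma_k$ in $T_k$. We obtain
$g_{k+1}$ and a segment $\sigma_{k+1}\subset\sigma_k\cup V_k$ from $a$ to $B_{k+1}$.

For small $\eta$ the $g_k$ converge to some $g\in\cU$, equal to $f$ on $X\cup U$. The
lengths of the $\sigma_k$ tend to infinity. Otherwise an iterate $g^na$ would lie in
$X$, and so would $a$. Hence the forward $g$-orbit of $a$ lies in
$\sigma_k\cup\overline{V_k}$ for every $k$. The point $a\in W^u(O)\setminus O$ is not
periodic, so $\omega(a,g)\subset X$. This set is then $f$-invariant, so it lies in $K$.
\end{proof}

\section{The perturbation to make $W^s(O)$ accumulate on the weak set}

The diffeomorphism $g$ need not be generic, and $K$ may have left the homoclinic class.
Lemma~\ref{l:X}(iii) provides nearby diffeomorphisms whose stable manifolds come back
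to $X$, but these need not preserve $X$ or the orbit of $a$. We use them only away from
$X$ and from the forward orbit of $a$.

\begin{lemma}\label{l:baire}
There is $h\in\cU$, equal to $f$ on $X$, such that $h^{-n}a\in U$ for all $n\ge0$,
$\omega(a,h)\subset K$, and $\overline{W^s(O_h)}\cap K\ne\emptyset$.
\end{lemma}

\begin{proof}
The set $Y=X\cup\{g^na:n\ge0\}$ is compact. Let
\[
\cF=\{h\in\cU:\ h=g\text{ on }Y,\ \ h^{-n}a\in U\text{ for all }n\ge0\}.
\]
This is a $G_\delta$ subset of $\diff$ that contains $g$, so it is a non-empty Baire
space. For $\delta>0$, let $\cF_\delta$ be the set of $h\in\cF$ such that $W^s(O_h)$
has a point at distance less than $\delta$ from $Y$. It is open in $\cF$, by
continuity of compact parts of stable manifolds. We show that it is dense.

Let $h\in\cF$. The compact set $O_h\cup\{h^{-n}a:n\ge1\}\subset U$ is disjoint from
$Y$, since $a$ is not periodic. Fix an open set $W\supset Y$, within distance
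$\delta/2$ of $Y$, whose closure avoids this compact set. Fix also a smooth function
$\rho\colon M\to[0,1]$ equal to $0$ on $Y$ and to $1$ outside $W$.

By Lemma~\ref{l:X}(iii) there are $f_j\to h$ such that $\overline{W^s(O_{f_j})}$ meets
$X$. By continuity of unstable manifolds, there are points $a_j\to a$ whose backward
$f_j$-orbits converge uniformly to the backward $h$-orbit of $a$. Conjugate $f_j$ by a
diffeomorphism that sends $a_j$ to $a$ and tends to the identity as $j\to\infty$. We
still have $f_j\to h$, and for large $j$
\[
f_j^{-n}a\in U\setminus\overline W\quad(n\ge1),\qquad
W^s(O_{f_j})\cap W\ne\emptyset .
\]
Now glue $f_j$ to $h$:
\[
h_j(x)=\exp_{h(x)}\bigl(\rho(x)\exp_{h(x)}^{-1}f_j(x)\bigr).
\]
Since $\rho$ is fixed, $h_j\to h$ in the $C^1$ topology. Moreover $h_j=h$ on $Y$ and
$h_j=f_j$ outside $W$. So, for large $j$, we have $h_j\in\cF$ and $O_{h_j}=O_{f_j}$.

An $f_j$-orbit in $W^s(O_{f_j})$ that meets $W$ has a last point $x_j$ in $W$. From
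$f_jx_j$ onwards it is also an $h_j$-orbit. Thus $h_j^{-1}f_jx_j\in W^s(O_{h_j})$. The
distance from this point to $x_j$ tends to $0$, so $h_j\in\cF_\delta$ for large $j$.

By Baire's theorem there is $h\in\bigcap_n\cF_{1/n}$. The compact $h$-invariant set
$\overline{W^s(O_h)}$ meets $Y$. Every point of $Y$ has its $\alpha$-limit set or its
$\omega$-limit set in $K$. So $\overline{W^s(O_h)}$ meets $K$.
\end{proof}

\section{Last perturbation: a periodic orbit with mean close to zero}

It remains to create homoclinic orbits that spend a long time near $K$ and a bounded
time in transit, and then to close them. This is close to~\cite[Proposition~1]{W2}, but
it needs no orbit from $K$ to $O$. Let $h$ be given by Lemma~\ref{l:baire}.

\begin{lemma}\label{l:long}
Let $V$ be an open neighborhood of $K$ with $\overline V\cap\overline U=\emptyset$.
There are a finite set $Z$ and a point $b\in W^s(O_h)\setminus O_h$, with forward
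$h$-orbit in $U$, such that the following holds. For every $n$, some $h_n\in\cU$, equal
to $h$ outside $V$, has a segment $\sigma_n\subset V\cup Z$ from $a$ to $b$ with at
least $n$ steps.
\end{lemma}

\begin{proof}
We use three $\eta$-tubes for $h$, of length $N$, where $\cU$ contains the closed
$3\eta$-ball around $h$. Take an open set $W\supset K$ such that
$h^i\overline W\subset V$ for $0\le i\le N+1$, and such that $\overline W$ contains no
periodic point of $h$ of period at most $N$.

\emph{Three points.} Take $u_2\in K$ and $x_j\in W^s(O_h)$ with $x_j\to u_2$. The set
$\omega(a,h)\subset K$ is infinite by Lemma~\ref{l:aper}. Choose $u_1$ in it, different
from $h^iu_2$ for $|i|\le N$. Let $w_j$ be the first forward iterate of $x_j$ outside
$W$. After passing to a subsequence, $w_j\to u_3\notin W$. The exit times tend to
infinity, so $h^{-i}u_3\in\overline W$ for all $i\ge1$. Consequently $u_3$ lies outside
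the compact invariant set
\[
\Gamma=K\cup O_h\cup\{h^ia:i\in\mathbb Z\}.
\]

\emph{Three tubes.} We choose tubes $T_i\subset V$ at $u_i$, with cores $B_i$, starting
from the last. Take $T_3$ disjoint from $\Gamma$. Follow the orbit of one point
$w_j\in B_3$ up to a point $b$ whose forward orbit stays in $U$, and call this segment
$\gamma_3$. The set
\[
Z=\gamma_3\cup\bigl(\{h^ia:i\ge0\}\setminus V\bigr)
\]
is finite. These choices do not depend on $n$.

Now fix $n$, and recall that $K$ meets neither $T_3$, nor $W^s(O_h)$, nor the orbit of
$a$. Take $T_2$ disjoint from $T_3$, $\gamma_3$, $\{a,\dots,h^na\}$ and
$\{u_1,\dots,h^Nu_1\}$. For large $j$, the segment $\gamma_2$ from $x_j$ to $w_j$ goes
from $B_2$ to $B_3$ inside $V\cap W^s(O_h)$. Take $T_1$ disjoint from $T_2$, $T_3$,
$\gamma_2$, $\gamma_3$ and $\{a,\dots,h^na\}$. Since $K=\alpha(y)$ and $h=f$ on $X$,
the backward orbit of $y$ contains an $h$-segment $\gamma_1\subset V$ from $B_1$ to
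$B_2$. Finally, the orbit of $a$ contains a segment $\gamma_0$ from $a$ to $B_1$.

\emph{Three connections.} Connect $\gamma_0$ to $\gamma_1$ in $T_1$, the result to
$\gamma_2$ in $T_2$, and the result to $\gamma_3$ in $T_3$. This is allowed because
each $T_i$ and each $\gamma_i$ avoids the tubes used before $T_i$. We get $h_n\in\cU$
and a segment $\sigma_n\subset V\cup Z$ from $a$ to $b$. The points $a,\dots,h^na$
avoid the tubes and differ from $b$, so $\sigma_n$ has at least $n$ steps.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Let $\e>0$. By Lemma~\ref{l:X}(ii) there is $\ell$ with $S_\ell\ph>-\e\ell$ on $K$.
Choose $V$ within distance $\e$ of $K$, and $\cU$ within distance $\e$ of $f$, so small
that $\overline V\cap\overline U=\emptyset$ and
\[
\sum_{i=0}^{\ell-1}\ph(g^ix)>-\e\ell\qquad\text{for all }x\in V,\ g\in\cU .
\]
Apply Lemmas~\ref{l:in}, \ref{l:baire} and~\ref{l:long}. The backward orbit of $a$ is
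the same for $h_n$ as for $h$. So $a$ is not periodic for $h_n$, and the points of
$\sigma_n$ are distinct. Cut $\sigma_n$ into blocks of length $\ell$. At most $\#Z$ of
them start outside $V$. Hence, along a subsequence, $\bar\ph(\sigma_n)\to s\ge-\e$.

Choose passages $\pi_n$ for $h$ from $b$ to $a$ near $O_h$, whose lengths $|\pi_n|$
tend to infinity and satisfy
\[
\frac{|\pi_n|}{|\sigma_n|}\longrightarrow\frac{\max(s,0)}{|\bar\ph(O_h)|}.
\]
For large $n$ they lie in $U$, so they are also $h_n$-segments. The points $a$ and $b$
lie outside $\overline V$, on different $h$-orbits, and $Z$ is finite. So there are
fixed disjoint balls around $a$ and $b$ that, for large $n$, meet $\sigma_n$ and
$\pi_n$ only at their endpoints.

Take diffeomorphisms $\theta_n\to\mathrm{id}$, supported in these balls, that send $b$
to the first point of $\pi_n$ and the last point of $\pi_n$ to $a$. Then
$\theta_n\circ h_n$ has a periodic orbit that runs through $\sigma_n$ and then through
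$\pi_n$. This orbit meets $V$, and its mean tends to $\min(s,0)\in[-\e,0]$. For large
$n$, the map $\theta_n\circ h_n$ is $2\e$-close to $f$.

Since $\e$ is arbitrary, this contradicts the assumption that $(*)$ fails. So $(*)$
holds, and Lemma~\ref{l:inside} gives Theorem~A.
\end{proof}

\end{document}
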